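\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lgc}[1]{\mathbf{#1}}
\newcommand{\QML}{\mathtt{QML}}
\newcommand{\QIL}{\mathtt{QIL}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Rej}{\mathit{Rej}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\cross}{\mathit{cross}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Rk}{\mathit{Rk}}
\newcommand{\blank}{\mathtt{b}}
\newcommand{\qacc}{q_{\mathit{acc}}}

\title{Modal and superintuitionistic logics of a unary predicate\\
with two variables: a criterion of undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

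\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Area of research}

Classical predicate logic becomes decidable if either only unary predicate
letters or only two individual variables are allowed~\cite{BGG}. In
non-classical logics these restrictions help much less. Kripke~\cite{Kripke}
proved undecidability for modal logics with two unary letters, and Kontchakov,
Kurucz and Zakharyaschev~\cite{KKZ} proved it for modal and intuitionistic
logics with two variables.

Let $\Lone$ be the set of sentences whose only predicate letter is a unary
letter~$P$ and whose only variables are $x$ and~$y$. The central predicate
results of Rybakov's dissertation~\cite[Theorems~13 and~18]{Diss}, obtained
with Shkatov~\cite{RS19}, concern this language. They give undecidability for
the modal logics contained in $\lgc{QKTB}$, $\lgc{QGL.bf}$ or $\lgc{QGrz.bf}$,
and for the superintuitionistic logics contained in~$\lgc{QKC}$.
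Rybakov~\cite{RecInsep} extended them to an infinite family of modal logics
that includes the sublogics of $\lgc{QS5}$. He also covered the
superintuitionistic logics contained in the logic of finite frames of height
seven, or of finite convergent frames of height eight; see
\cite[Conclusion]{Diss}.

Less is known for linear frames. Monadic fragments of G\"odel logics with
unrestricted variables were studied in~\cite{BCF}. The two-variable fragment of
$\lgc{QLC}$ was shown undecidable with one binary and infinitely many unary
letters~\cite{QLC}, and then with two binary letters~\cite{Serova}. Whether the
language can be reduced further is left open in~\cite{Diss}. For the modal
logics of Noetherian orders, and of the ordinals $\omega\cdot m+k$,
$\Pi^1_1$-hardness is known when $\Lone$ is enriched by further letters or
variables~\cite{RS21,Noether}. Conjecture~1 of~\cite{Diss} says that $\Lone$
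suffices in the Noetherian case.

On the positive side, the logic of a finite frame has a decidable monadic
fragment, and so do the logics $\lgc{QAlt}_n$ \cite[Theorems~14 and~15]{Diss}.

\subsection*{Aim of the work}

We replace these sufficient conditions by a criterion. We show that, for the
usual semantics of expanding domains, bounded branching is the only source of
decidability in~$\Lone$.

\subsection*{Main results}

For a class $\CC$ of Kripke frames, $\QML(\CC)$ and $\QIL(\CC)$ denote its modal
and superintuitionistic predicate logics with expanding domains. The subscript
$\mathrm{c}$ indicates constant domains. We call $\CC$ \emph{bounded} if, for
some $n\in\mathbb{N}$, every world of every frame in $\CC$ sees at most $n$
worlds. Below, $L$ may be any set of formulas.

\begin{mtheorem}\label{T1}
Let $\CC$ be a class of Kripke frames.
\begin{itemize}
\item[\rm(a)] If $\CC$ is not bounded and
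$\lgc{QK}\subseteq L\subseteq\QML_{\mathrm c}(\CC)$, then $L\cap\Lone$ is
undecidable, already for sentences of modal depth one.
\item[\rm(b)] If $\CC$ is bounded, then for each $d$ the monadic formulas of
modal depth at most $d$ form a decidable fragment of\/ $\QML(\CC)$ and of\/
$\QML_{\mathrm c}(\CC)$. If, moreover, the frames of $\CC$ are transitive, then
the whole monadic fragments are decidable.
\end{itemize}
\end{mtheorem}

\begin{mtheorem}\label{T2}
Let $\CC$ be a class of partial orders.
\begin{itemize}
\item[\rm(a)] If $\CC$ is not bounded and
$\lgc{QInt}\subseteq L\subseteq\QIL(\CC)$, then the positive fragment of
$L\cap\Lone$ is undecidable.
\item[\rm(b)] If $\CC$ is not bounded and
$\lgc{QInt}\subseteq L\subseteq\QIL_{\mathrm c}(\CC)$, then the positive
fragment of $L$ with two unary letters and two variables is undecidable. One
letter suffices if the rooted subframes of $\CC$ contain arbitrarily large
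finite antichains.
\item[\rm(c)] If $\CC$ is bounded, then the monadic fragments of\/ $\QIL(\CC)$
and\/ $\QIL_{\mathrm c}(\CC)$ are decidable.
\end{itemize}
\end{mtheorem}

Thus the modal logic of a nonempty class of transitive frames, and the
superintuitionistic logic of a nonempty class of partial orders, are decidable
in $\Lone$ exactly when they are logics of a single finite frame. The decidable
halves of both theorems are variations on the results of~\cite{Diss} quoted
above; the undecidable halves are our contribution.

In particular, $\lgc{QLC}$ is undecidable in $\Lone$, and so are the logics of
frames of height two. We know of no earlier proof in either case. The second
letter in Theorem~\ref{T2}(b) cannot be dropped: with one unary letter the logic
of linear frames with constant domains is decidable
(Proposition~\ref{P:cd}).

Kripke completeness is not needed for undecidability. If $\Lambda$ is any
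consistent non-tabular superintuitionistic logic or normal extension of
$\lgc{K4}$, then $\lgc{Q}\Lambda$ is undecidable in $\Lone$
(Corollaries~\ref{C:alt} and~\ref{C:nontab}).

The last theorem proves Conjecture~1 of~\cite{Diss}. It also extends Theorem~21
of~\cite{Diss} to all infinite ordinals and removes the proposition letter used
there.

\begin{mtheorem}\label{T3}
The set $L\cap\Lone$ is $\Pi^1_1$-hard in each of the following cases.
\begin{itemize}
\item[\rm(a)] $L$ contains the logic of all $\lgc{wGrz}$-frames and is contained
in $\QML_{\mathrm c}(\langle 1+\omega^\ast,R\rangle)$, where $R$ lies between
the strict and the reflexive order of this chain.
\item[\rm(b)] $L$ contains the logic of all frames $\langle\beta,S\rangle$, with
$\beta$ an ordinal and ${<}\subseteq S\subseteq{\leqslant}$, and is contained in
$\QML_{\mathrm c}(\langle\alpha,R\rangle)$ for one such frame with $\alpha$
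infinite.
\end{itemize}
\end{mtheorem}

\subsection*{Methods}

As in Kripke's trick~\cite{Kripke}, an individual is treated as the set of
worlds where it satisfies~$P$. If the root sees only dead ends, an
$\Lone$-sentence can say little more than which of these sets are included in
one another and which are disjoint. We prove that these two relations already
suffice. The earlier proofs build a grid and tile it. We use two chains of sets
as coordinate axes and two paths of small overlapping sets as runs of two-tape
automata. The axes make both runs read the same pair of words, and this
expresses Post's correspondence problem.

The other tools are known. The passage from machines to the correspondence
problem is the textbook one~\cite{Sipser}. Orientation by labels modulo three,
replacement of unary letters by attached chains, and the use of
$\forall x\,P(x)$ as falsum all have prototypes in~\cite{Diss}. Recursive
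inseparability was applied to these logics in~\cite{RecInsep}. We also use the
G\"odel--Gentzen translation~\cite{TvD} and the subframe argument for
disjunction-free formulas~\cite{CZ}.

\section{Preliminaries}

\subsection{Syntax and semantics}

Our languages have no equality, constants or function symbols. Kripke semantics
and the names of logics are standard~\cite{CZ,GSS}. The suffixes $\lgc{bf}$ and
$\lgc{cd}$ stand for the Barcan formula and the constant domain axiom. We put
$\Box^+\varphi=\varphi\wedge\Box\varphi$ and
$\Diamond^+\varphi=\varphi\vee\Diamond\varphi$. A formula is \emph{positive} if
it does not contain~$\bot$.

Given a formula $\varphi(x)$ or $\varphi(x,y)$, we obtain $\varphi(y)$ or
$\varphi(y,x)$ by interchanging $x$ and $y$ in all their occurrences, bound ones
included. With this convention no substitution made below needs a third
variable.

\subsection{Necessary facts}

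Turing machines may be nondeterministic. They start in a state $q_0$ on a blank
one-way infinite tape, and cannot move left from the first cell. No instruction
applies in the state $\qacc\ne q_0$. A run is \emph{accepting} if it ends in
$\qacc$, and \emph{recurrent} if it visits $q_0$ infinitely often. Let $\Acc$
and $\Rej$ be the sets of deterministic machines that halt in $\qacc$ and in
another state, respectively.

\begin{itemize}
\item[(F1)] $\Acc$ and $\Rej$ are effectively inseparable recursively enumerable
sets. Hence a set of deterministic machines that contains $\Rej$ and is disjoint
from $\Acc$ is undecidable. It is $\Sigma^0_1$-complete if it is in
$\Sigma^0_1$, and $\Pi^0_1$-complete if it is in $\Pi^0_1$~\cite{Rogers}.
\item[(F2)] The set of machines with a recurrent run is
$\Sigma^1_1$-complete~\cite{Harel}. We may restrict attention to machines that
never enter $\qacc$.
\end{itemize}

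\section{The classical logic of inclusion and disjointness}

Let $T$ be the theory with binary letters $\sqsubseteq$ and $\parallel$ whose
axioms are the universal closures of
\[
x\sqsubseteq y\wedge y\sqsubseteq z\to x\sqsubseteq z,\qquad
x\parallel y\to y\parallel x,\qquad
x\sqsubseteq y\wedge y\parallel z\to x\parallel z .
\]
In a family of sets, $\sqsubseteq$ is always read as inclusion and $\parallel$
as disjointness. Put
\[
\cross(x,y)\;=\;\neg(x\sqsubseteq y)\wedge\neg(x\parallel y).
\]

\subsection{The correspondence problem}

Fix a machine $M$ with blank symbol $\blank$. We define a finite set $I$ of
\emph{indices} and pairs $\langle g(i),h(i)\rangle$, $i\in I$, of nonempty words
in an alphabet~$\Sigma$. The symbols $\rhd$ and $\#$ are new. The pairs are:
\begin{itemize}
\item $\langle\rhd,\ \rhd q_0\blank\#\rangle$, with index $0$;
\item $\langle a,a\rangle$ for each tape symbol $a$, and
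$\langle\#,\blank\#\rangle$;
\item $\langle qa,\,a'q'\rangle$ for each instruction $qa\mapsto q'a'$ that
moves right;
\item $\langle cqa,\,q'ca'\rangle$ for each instruction $qa\mapsto q'a'$ that
moves left and each tape symbol~$c$;
\item $\langle\qacc,\qacc\rangle$, with index $\fin$.
\end{itemize}
The indices of the instruction pairs with $q=q_0$ are called \emph{marked}. We
extend $g$ and $h$ to sequences of indices by concatenation. A \emph{solution}
is a sequence $\iota=i_0i_1\ldots$ such that
\begin{itemize}
\item $0$ occurs exactly in the first place;
\item either $\iota$ is infinite and omits $\fin$, or it is finite and $\fin$
occurs exactly in the last place;
\item one of $g(\iota)$, $h(\iota)$ is a prefix of the other (for infinite words
this means equality).
\end{itemize}

\begin{lemma}\label{L:pcp}
Finite solutions exist iff $M$ has an accepting run. Infinite solutions exist
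iff $M$ has an infinite run. Solutions with infinitely many marked indices exist
iff $M$ has a recurrent run.
\end{lemma}

\begin{proof}
Write a configuration as a word $uqv$ with $v$ nonempty. Suppose that an initial
part $\iota'$ of a solution satisfies $h(\iota')=g(\iota')\kappa\#$, where
$\kappa$ is a configuration. This holds for $\iota'=0$ and $\kappa=q_0\blank$.

The $g$-words of the next indices must spell $\kappa\#$, unless the solution
ends earlier. None of them reaches beyond this word, since the only $g$-word
containing $\#$ is $\#$ itself. The state symbol of $\kappa$ is covered either
by $\fin$ or by an instruction pair applicable to $\kappa$, and the remaining
symbols are copied. In the first case $\kappa$ is accepting and the solution
ends. In the second case the $h$-words spell $\kappa'\#$, where $\kappa'$ is a
successor of $\kappa$ padded with one blank, and the argument repeats.

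So a solution describes a run, and the marked indices correspond to the steps
made from~$q_0$. Conversely, an accepting or infinite run prescribes indices in
the same way.
\end{proof}

\subsection{Simulation of solutions}

We use two sets of \emph{colours}, $\Gamma_1=I\times\mathbb{Z}_3$ and
$\Gamma_2=\Sigma\times\mathbb{Z}_3$. The second component of a colour is its
\emph{phase}. Let $o_1=\langle0,0\rangle$ and $o_2=\langle\rhd,0\rangle$.

A \emph{node} is a tuple $s=\langle f,i,j,\alpha,\beta\rangle$ with
$f\in\{g,h\}$, $i\in I$, $1\leqslant j\leqslant|f(i)|$ and
$\alpha,\beta\in\mathbb{Z}_3$. Its colours are
\[
\gamma_1(s)=\langle i,\alpha\rangle,\qquad
\gamma_2(s)=\langle\text{the $j$th letter of }f(i),\ \beta\rangle .
\]
The node is \emph{terminal} if $i=\fin$. Non-terminal nodes have the transitions
\[
\begin{array}{ll}
s\rightsquigarrow\langle f,i,j+1,\alpha,\beta+1\rangle & \text{if } j<|f(i)|;\\
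s\rightsquigarrow\langle f,i',1,\alpha+1,\beta+1\rangle
  & \text{if } j=|f(i)|,\text{ for each } i'\ne0 .
\end{array}
\]
Let $s_f=\langle f,0,1,0,0\rangle$.

Take a unary letter $C_s$ for each node $s$, and a unary letter $L_{t,\gamma}$
for each $t\in\{1,2\}$ and $\gamma\in\Gamma_t$. Write $L_t(x)$ for
$\bigvee_\gamma L_{t,\gamma}(x)$. Let $\Phi_M$ be the conjunction of the
following sentences, for all $t$, $s$ and $\gamma$:
\[
\begin{array}{lll}
(A_1)&\forall x\forall y\,(L_t(x)\wedge L_t(y)\to
      x\sqsubseteq y\vee y\sqsubseteq x);\\
(A_2)&\forall x\forall y\,(L_{t,o_t}(x)\wedge L_t(y)\to x\sqsubseteq y);\\
(A_3)&\forall x\,(C_s(x)\to\exists y\,(L_t(y)\wedge\cross(x,y)));\\
(A_4)&\forall x\forall y\,(C_s(x)\wedge L_{t,\gamma}(y)\to\neg\cross(x,y))
      &\text{for }\gamma\ne\gamma_t(s);\\
(A_5)&\forall x\,(C_s(x)\to\exists y\,(\neg(x\parallel y)\wedge
      \bigvee_{s\rightsquigarrow s'}C_{s'}(y)))&\text{for non-terminal }s;\\
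(A_6)&\exists x\,C_{s_g}(x)\wedge\exists x\,C_{s_h}(x).
\end{array}
\]
For Theorem~\ref{T3} we need a variant $\Phi_M^\prec$ with one more binary
letter~$\prec$. It is obtained by adding the conjunct $y\prec x$ under
$\exists y$ in $(A_5)$ whenever the index of $s$ is not marked.

\begin{lemma}\label{L:sound}
If $\Phi_M$ is true in a model of $T$, then there is a solution. If
$\Phi_M^\prec$ is true in a model of $T$ where $\prec$ is well-founded, then
there is a solution that is finite or has infinitely many marked indices.
\end{lemma}

\begin{proof}
\emph{Blocks.} Fix $t$ and call the elements satisfying $L_t$ \emph{lines}. By
$(A_1)$, the relation $\sqsubseteq$ is a total preorder on lines. Choose a
linear order $\leqslant$ on lines such that $u\leqslant v$ implies
$u\sqsubseteq v$. For each line $u$ choose a colour $\gamma$ with
$L_{t,\gamma}(u)$. A \emph{block} is a maximal $\leqslant$-convex set of lines
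of one colour. The blocks partition the lines and are linearly ordered, and
neighbouring blocks have different colours.

Suppose that $C_s(a)$, and let $S(a)$ be the set of lines $u$ with
$\cross(a,u)$. By $(A_3)$ and $(A_4)$, this set is nonempty and its members have
no colour other than $\gamma_t(s)$. Suppose also that $C_{s'}(b)$, and let
$u,v,u'$ be lines with
\[
u\sqsubseteq v\sqsubseteq u',\qquad u\in S(a),\qquad u'\in S(b).
\]
By the axioms of $T$, the relation $a\parallel v$ would give $a\parallel u$, and
$b\sqsubseteq v$ would give $b\sqsubseteq u'$. So neither holds. We draw two
conclusions.

First, take $b=a$. Then $v\in S(a)$, so $S(a)$ is convex with respect to
$\sqsubseteq$. It therefore lies in a single block $B(a)$, of colour
$\gamma_t(s)$. If this colour is $o_t$, take $u\in S(a)$. By $(A_2)$, each line
$v\leqslant u$ satisfies $u\sqsubseteq v\sqsubseteq u$ and so belongs to $S(a)$.
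Thus $B(a)$ is then the first block.

Second, if $v\notin S(a)\cup S(b)$, then $a\sqsubseteq v$ and $b\parallel v$,
whence $a\parallel b$. Consequently, if $a\parallel b$ fails, no block lies
strictly between $B(a)$ and $B(b)$. These two blocks then coincide if
$\gamma_t(s)=\gamma_t(s')$, and are neighbours otherwise.

\emph{Paths.} Let $f\in\{g,h\}$. By $(A_5)$ and $(A_6)$ there is a sequence
$\langle a_n,s_n\rangle$, infinite or ending in a terminal node, such that
\[
s_0=s_f,\qquad C_{s_n}(a_n),\qquad s_n\rightsquigarrow s_{n+1},\qquad
\neg(a_n\parallel a_{n+1}).
\]
At each step the colour $\gamma_t(s_n)$ either stays the same or changes with an
increase of phase by one. In the first case $B(a_n)$ stays the same, and in the
second it moves to a neighbouring block.

The path starts in the first block, so its first move is to the second block. No
later move can go back, because the phase of the previous block is smaller by
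one, and $-1\ne1$ in $\mathbb{Z}_3$. Hence the path visits the first, second,
third, \dots\ blocks in turn. So the successive values of $\gamma_t$ along the
two paths are initial segments of one and the same sequence of colours.

For $t=1$, these values list the indices $\iota_f$ chosen along the path for
$f$. Each of $\iota_g$, $\iota_h$ is infinite without $\fin$ or ends at its only
occurrence of $\fin$. Since one is a prefix of the other, they are equal to a
single sequence $\iota$. For $t=2$, the colour changes at every step, and its
values spell $f(\iota)$. So one of $g(\iota)$, $h(\iota)$ is a prefix of the
other, and $\iota$ is a solution.

For $\Phi_M^\prec$, choose the paths so that $a_{n+1}\prec a_n$ whenever the
index of $s_n$ is not marked. If $\prec$ is well-founded, an infinite path meets
marked indices infinitely often.
\end{proof}

A \emph{box} is a nonempty set $[l_1,r_1)\times[l_2,r_2)\subseteq\mathbb{Z}^2$
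with integer endpoints.

\begin{lemma}\label{L:box}
Let $\iota$ be a solution. Then $\Phi_M$ is true in a countable family $F$ of
distinct boxes, each satisfying exactly one unary letter. If $\iota$ is finite,
so is~$F$. If $\iota$ has infinitely many marked indices, then there is a
function $\rk\colon F\to\mathbb{N}$ such that $\Phi_M^\prec$ is true in $F$ when
$b\prec a$ means $\rk(b)<\rk(a)$.
\end{lemma}

\begin{proof}
Let $c$ be the greatest length of the words $g(i)$ and $h(i)$. Let
$\xi=\xi_0\xi_1\ldots$ be the longer of $g(\iota)$ and $h(\iota)$. For each
position $k$ of $\iota$ and each position $l$ of $\xi$, take the boxes
\[
X_k=[-5,5k)\times[-5,5c(k+1)),\qquad Y_l=[-5,5l+5)\times[-5,5l).
\]
Give $X_k$ the letter $L_{1,\langle i_k,\,k\bmod3\rangle}$, and give $Y_l$ the
letter $L_{2,\langle\xi_l,\,l\bmod3\rangle}$. These boxes form two increasing
chains, and only $X_0$ and $Y_0$ have the colours $o_1$ and $o_2$. So $(A_1)$
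and $(A_2)$ hold.

Let $\rho_g=3$ and $\rho_h=4$. Suppose that position $l$ of $f(\iota)$ holds the
$j$th letter of the factor $f(i_k)$. Take the \emph{cell}
\[
[5k-\rho_f,\,5k+\rho_f)\times[5l-\rho_f,\,5l+\rho_f)
\]
and give it the letter $C_s$ with $s=\langle f,i_k,j,k\bmod3,l\bmod3\rangle$.
All the boxes we have taken are distinct.

Since $k\leqslant l<c(k+1)$, this cell is included in $X_{k'}$ for $k'>k$, is
disjoint from $X_{k'}$ for $k'<k$, and crosses $X_k$. Likewise, it crosses $Y_l$
and no other $Y_{l'}$. This gives $(A_3)$ and $(A_4)$. Consecutive cells for the
same $f$ intersect, because $2\rho_f>5$. This gives $(A_5)$, and $(A_6)$ is
clear.

For the last claim, let the rank of a cell be the number of steps from it to the
first cell on its path whose index is marked. Give the other boxes rank~$0$.
\end{proof}

\subsection{Elimination of unary letters}

Rename the unary letters of $\Phi_M$ as $Q_1,\dots,Q_m$. Define
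\[
\begin{array}{l}
H_0(x)=\top,\qquad
H_{n+1}(x)=\exists y\,(y\sqsubseteq x\wedge\neg(x\sqsubseteq y)\wedge H_n(y)),
\\[3pt]
\widehat Q_i(x)=H_{m+1}(x)\wedge
\exists y\,(H_i(y)\wedge\neg H_{i+1}(y)\wedge\cross(y,x)).
\end{array}
\]
In a family of sets, $H_n(a)$ says that the \emph{height} of $a$ is at least
$n$, that is, there is a chain $a\supsetneq a_1\supsetneq\dots\supsetneq a_n$ in
the family. Let $\Theta_M$ and $\Theta_M^\prec$ result from $\Phi_M$ and
$\Phi_M^\prec$ by substituting $\widehat Q_i$ for each $Q_i$. These sentences
have two variables and no unary letters. Lemma~\ref{L:sound} applies to them as
well, since we may interpret $Q_i$ by $\widehat Q_i$.

\begin{lemma}\label{L:pure}
Let $\iota$ be a solution. Then $\Theta_M$ is true in a countable family $G$ of
sets, finite if $\iota$ is finite, with the following properties.
\begin{itemize}
\item $G$ has a greatest member $\Omega$, and all its other members are finite.
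\item Some point $e\in\Omega$ belongs to no other member of $G$.
\item No point belongs to all members of $G$.
\end{itemize}
If $\iota$ has infinitely many marked indices, then there is a function
$\rk\colon G\setminus\{\Omega\}\to\mathbb{N}$ such that $\Theta_M^\prec$ is true
in $G$ for every $\prec$ that agrees with the comparison of ranks on
$G\setminus\{\Omega\}$.
\end{lemma}

\begin{proof}
Take $F$ from Lemma~\ref{L:box}. Introduce new points $\langle a,j\rangle$ for
$a\in F$ and $0\leqslant j\leqslant m+1$. For $a,b\in F$ put
\[
\begin{array}{lll}
b^\ast&=&b\cup\{\langle a,j\rangle:a\subseteq b,\ j\geqslant1\}
          \cup\{\langle a,0\rangle:a\subsetneq b\};\\
a_{[j]}&=&\{\langle a,1\rangle,\dots,\langle a,j\rangle\}
          \quad\text{for }1\leqslant j\leqslant m+1;\\
a^\circ&=&\{\langle a,0\rangle,\dots,\langle a,i\rangle\},
          \quad\text{where $Q_i$ is the letter of $a$.}
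\end{array}
\]
Let $G$ consist of all these sets and of $\Omega$, their union with one more
point~$e$. The three listed properties are immediate. For the third, note that
$a_{[1]}$ and $b_{[1]}$ are disjoint when $a\ne b$.

The map $b\mapsto b^\ast$ preserves and reflects inclusion. It also preserves
and reflects disjointness: if $\langle a,j\rangle\in b^\ast\cap c^\ast$, then
$\varnothing\ne a\subseteq b\cap c$.

The height of $a_{[j]}$ is $j-1$. The height of $a^\circ$ is $i$, where $Q_i$ is
the letter of~$a$. The heights of $b^\ast$ and $\Omega$ are at least $m+1$. So
only $b^\ast$ and $\Omega$ can satisfy $\widehat Q_i$, and nothing crosses
$\Omega$. No set $a_{[j]}$ crosses $b^\ast$. The set $a^\circ$ is included in
$b^\ast$ if $a\subsetneq b$, is disjoint from it if $a\not\subseteq b$, and
crosses it if $a=b$.

Hence $\widehat Q_i$ holds exactly on the sets $b^\ast$ with $Q_i(b)$. Every
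quantifier in $(A_1)$--$(A_6)$ is restricted to elements satisfying a unary
letter, so $\Theta_M$ is true in~$G$. Finally, put $\rk(b^\ast)=\rk(b)$ and give
the sets $a_{[j]}$ and $a^\circ$ rank~$0$.
\end{proof}

\begin{proposition}\label{P:core}
If $M\in\Rej$, then $T\vdash\neg\Phi_M$ and $T\vdash\neg\Theta_M$. If
$M\in\Acc$, then $\Phi_M$ is true in a finite family as in Lemma~\ref{L:box},
and $\Theta_M$ is true in a finite family as in Lemma~\ref{L:pure}.
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{L:pcp}--\ref{L:pure} with the completeness theorem for
classical logic.
\end{proof}

\subsection{Remarks}

Lutz and Wolter~\cite{LW} proved undecidability for several modal logics of the
five RCC5 relations between regions. Their theorem does not cover the logics of
substructures, and in particular the logic of all RCC5 structures; see
also~\cite{Wessel}. Proposition~\ref{P:core} settles this case.

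Indeed, read $\sqsubseteq$ as ``equal to or a proper part of'' and $\parallel$
as ``discrete from''. Then $T$ holds in every RCC5 structure, and a finite
family of boxes gives a structure of closed rectangles in the plane. The five
relations partition all pairs of regions, so each of $(A_1)$--$(A_6)$ can be
written directly as a modal formula. By (F1), the modal logic of any class of
RCC5 structures containing all finite families of rectangles is undecidable.

\section{Modal logics}

\subsection{Undecidability}

Let $\Theta_M^\Box$ be obtained from $\Theta_M$ by substituting
\[
\Box(P(x)\to P(y))\ \text{ for }\ x\sqsubseteq y,\qquad
\Box\neg(P(x)\wedge P(y))\ \text{ for }\ x\parallel y .
\]
This is an $\Lone$-sentence of modal depth one.

\begin{lemma}\label{L:mod1}
If $M\in\Rej$, then $\neg\Theta_M^\Box\in\lgc{QK}$.
\end{lemma}

\begin{proof}
The substitution turns the axioms of $T$ into theorems of $\lgc{QK}$, and
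$\lgc{QK}$ contains all substitution instances of classically valid formulas.
Apply Proposition~\ref{P:core}.
\end{proof}

\begin{lemma}\label{L:mod2}
Let $G$ be as in Lemma~\ref{L:pure}, and let $w$ be a world of a frame
$\langle W,R\rangle$. Let $Z_u$, $u\in\Omega$, be pairwise disjoint subsets of
$W$, each meeting $R(w)$. Take the constant domain $G$, and make $P(a)$ true
exactly on $\bigcup_{u\in a}Z_u$. Then $\Theta_M^\Box$ is true at~$w$.
\end{lemma}

\begin{proof}
At $w$, the formula $\Box(P(a)\to P(b))$ is true iff $a\subseteq b$, and
$\Box\neg(P(a)\wedge P(b))$ is true iff $a\cap b=\varnothing$. All quantifiers
of $\Theta_M^\Box$ are evaluated at~$w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}{\rm(a)}]
If $M\in\Rej$, then $\neg\Theta_M^\Box\in L$ by Lemma~\ref{L:mod1}. If
$M\in\Acc$, then $\Omega$ can be taken finite, so some world in $\CC$ sees at
least $|\Omega|$ worlds. Lemma~\ref{L:mod2}, with singletons as the sets $Z_u$,
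gives $\neg\Theta_M^\Box\notin L$. Apply (F1).
\end{proof}

By (F1), the fragment is $\Sigma^0_1$-complete if it is recursively enumerable,
and $\Pi^0_1$-complete if its complement is. If some world in $\CC$ sees
infinitely many worlds, the argument also applies to machines that run forever.
For deterministic $M$ we then have $\neg\Theta_M^\Box\in L$ iff $M\in\Rej$, so
the fragment is $\Sigma^0_1$-hard.

For the next corollary, let
$\mathit{alt}_n=\neg\bigwedge_{i=0}^n\Diamond\chi_i$, where
$\chi_i=p_i\wedge\bigwedge_{j\ne i}\neg p_j$.

\begin{corollary}\label{C:alt}
Let $\Lambda$ be a normal modal propositional logic that contains no formula
$\mathit{alt}_n$. Then every $L$ with
$\lgc{QK}\subseteq L\subseteq\lgc{Q}\Lambda\lgc{.bf}$ is undecidable in $\Lone$.
This applies to every consistent non-tabular normal extension of\/ $\lgc{K4}$.
\end{corollary}

\begin{proof}
It suffices to show that $\neg\Theta_M^\Box\notin\lgc{Q}\Lambda\lgc{.bf}$ for
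$M\in\Acc$. Take a finite $G$, and let $|\Omega|=n+1$. Call a set of worlds of
the canonical model of $\Lambda$ \emph{admissible} if it is the truth set of a
propositional formula.

Consider all predicate models on the canonical frame with constant domain $G$ in
which the atomic formulas have admissible truth sets under every assignment.
Since $G$ is finite, all formulas have admissible truth sets in such a model.
Therefore the formulas true in all these models form a normal predicate logic,
closed under substitution, that contains $\Lambda$ and the Barcan formula.

Since $\mathit{alt}_n\notin\Lambda$, some canonical world satisfies all the
formulas $\Diamond\chi_i$. Lemma~\ref{L:mod2}, applied to the truth sets of the
$\chi_i$, gives one of the above models that refutes $\neg\Theta_M^\Box$. For
the last claim, a consistent normal extension of $\lgc{K4}$ containing some
$\mathit{alt}_n$ is tabular \cite[Chapter~12]{CZ}.
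\end{proof}

\subsection{Decidability}

\begin{proof}[Proof of Theorem~\ref{T1}{\rm(b)}]
Fix $d$. For a world $w$ of a frame $\langle W,R\rangle\in\CC$, let $B$ be the
set of worlds reachable from $w$ in at most $d$ steps. The truth at $w$ of a
formula of depth at most $d$ depends only on the part of the model over~$B$.

Let $R^\ast$ be the reflexive transitive closure of $R$. Nonempty domains given
on $B$ extend to expanding domains on $W$ iff they increase along $R^\ast$. They
extend to constant domains iff they are all equal. So validity at $w$ depends
only on the isomorphism type of
$\langle B,w,R{\upharpoonright}B,R^\ast{\upharpoonright}B\rangle$. Since $\CC$
is bounded, only finitely many such types occur, and they are all finite.

Fix one of them. Represent the domain of $u\in B$ by a classical unary letter
$E_u$, and a letter $P$ at $u$ by a classical letter $P_u$. Then $\Box$ becomes
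a finite conjunction, and validity of a monadic formula at $w$ becomes validity
of a classical monadic sentence. The latter problem is decidable~\cite{BGG}.

For transitive frames, take $B=\{w\}\cup R(w)$, which serves all $d$ at once.
\end{proof}

\subsection{Noetherian orders and ordinals}

The frames of $\lgc{wGrz}$ are the transitive frames with no infinite path
$w_0Rw_1R\ldots$ in which $w_n\ne w_{n+1}$ for all~$n$. We now split the worlds
into two kinds, one for the points of $\Omega$ and one for ranks. Put
\[
A=\exists x\,(P(x)\wedge\Box^+\Diamond^+P(x)),\qquad
\Rk(x)=\neg A\wedge P(x).
\]
For $k\in\{1,2\}$, let $\Xi_M^k$ be the $\Lone$-sentence obtained from
$\Theta_M^\prec$ by substituting
\[
\Box(A\wedge P(x)\to P(y))\ \text{ for }\ x\sqsubseteq y,\qquad
\Box\neg(A\wedge P(x)\wedge P(y))\ \text{ for }\ x\parallel y,
\]
and substituting $y\prec_kx$ for $y\prec x$, where
\[
\begin{array}{lll}
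y\prec_1x&=&\Diamond\Rk(x)\wedge
            \Box(\Rk(x)\to\Diamond(A\wedge\Diamond\Rk(y)));\\
y\prec_2x&=&\Diamond(\Rk(x)\wedge\Box^+\neg\Rk(y)).
\end{array}
\]
The axioms of $T$ again hold at every world.

\begin{lemma}\label{L:wf}
At every world $w$ of a model on a $\lgc{wGrz}$-frame, $\prec_1$ is well-founded
on the domain of~$w$. The same holds for $\prec_2$ in models on ordinals with
${<}\subseteq R\subseteq{\leqslant}$.
\end{lemma}

\begin{proof}
Suppose that $a_{n+1}\prec_1a_n$ at $w$ for all $n$. Some $w_0\in R(w)$
satisfies $\Rk(a_0)$. Given $w_n\in R(w)$ satisfying $\Rk(a_n)$, we find
$w_nRv_nRw_{n+1}$ with $A$ true at $v_n$ and $\Rk(a_{n+1})$ true at $w_{n+1}$.
By transitivity, $w_{n+1}\in R(w)$. The sentence $A$ is false at every $w_n$ and
true at every $v_n$, so we obtain a forbidden path.

Suppose that $a_{n+1}\prec_2a_n$ at $w$ for all $n$. Choose $w_n$ satisfying
$\Rk(a_n)\wedge\Box^+\neg\Rk(a_{n+1})$. Since $\Rk(a_{n+1})$ is true at
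$w_{n+1}$, we have $w_{n+1}<w_n$ for all $n$, which is impossible.
\end{proof}

\begin{lemma}\label{L:rec}
If $M$ has a recurrent run, then $\Xi^1_M$ is satisfiable on each frame
$\langle1+\omega^\ast,R\rangle$ of Theorem~\ref{T3}{\rm(a)}, and $\Xi^2_M$ is
satisfiable on each frame $\langle\alpha,R\rangle$ of
Theorem~\ref{T3}{\rm(b)}. In both cases the domain can be taken constant.
\end{lemma}

\begin{proof}
Take $G$ and $\rk$ from Lemma~\ref{L:pure}. Enumerate $\Omega$ as
$u_0,u_1,\ldots$ with $u_0=e$. The domain is $G$, and $P$ is empty at the root.

\emph{The chain $1+\omega^\ast$.} Name the worlds other than the root by natural
numbers, so that $n$ sees all smaller numbers. Make $P(a)$ true at $2n$ iff
$u_n\in a$. Make it true at $2n+1$ iff $a\ne\Omega$ and $\rk(a)=n$.

At any world, $\Box^+\Diamond^+P(a)$ holds iff $P(a)$ holds at $0$, that is, iff
$a=\Omega$. So $A$ is true exactly at the even worlds. Hence at the root
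$\sqsubseteq$ and $\parallel$ are inclusion and disjointness. For $a\ne\Omega$,
the formula $\Rk(a)$ is true exactly at the world $2\,\rk(a)+1$. So for
$a,b\ne\Omega$, the relation $b\prec_1a$ holds at the root iff an even number
lies above $2\,\rk(b)+1$ and below $2\,\rk(a)+1$, that is, iff
$\rk(b)<\rk(a)$. Thus $\Xi^1_M$ is true at the root.

\emph{An infinite ordinal.} The root is $0$. Make $P(a)$ true at $2n+2$ iff
$u_n\in a$. Make it true at $2n+1$ iff $a\ne\Omega$ and $\rk(a)=n$. At infinite
ordinals make it true iff $a=\Omega$.

Each $a\ne\Omega$ is a finite set, so $P(a)$ holds at only finitely many worlds,
all of them finite ordinals. Hence $\Box^+\Diamond^+P(a)$ again holds iff
$a=\Omega$, and $A$ is equivalent to $P(\Omega)$. The infinite ordinals only
repeat the point~$e$, so at the root $\sqsubseteq$ and $\parallel$ are inclusion
and disjointness. For $a,b\ne\Omega$, the relation $b\prec_2a$ holds at the root
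iff $2\,\rk(b)+1<2\,\rk(a)+1$. Thus $\Xi^2_M$ is true at the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $M$ never enter $\qacc$, so that there are no finite solutions. Put $k=1$ in
case (a) and $k=2$ in case~(b). If $M$ has no recurrent run, then
$\neg\Xi^k_M\in L$ by Lemmas~\ref{L:pcp}, \ref{L:sound} and~\ref{L:wf}.
Otherwise $\neg\Xi^k_M\notin L$ by Lemma~\ref{L:rec}. Apply (F2).
\end{proof}

The strict chain $1+\omega^\ast$ is a $\lgc{GL.3}$-frame, and the reflexive one
is a $\lgc{Grz.3}$-frame. This gives the following statement, which includes
Conjecture~1 of~\cite{Diss}.

\begin{corollary}
Every logic that contains the logic of $\lgc{wGrz}$-frames, and is contained in
the constant domain logic of $\lgc{GL.3}$-frames or of $\lgc{Grz.3}$-frames, is
$\Pi^1_1$-hard in $\Lone$.
\end{corollary}

\section{Superintuitionistic logics}

\subsection{Classical reasoning at the root}

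Write $\Phi_M$ and $\Theta_M$ using only $\neg$, $\wedge$ and $\forall$. Suppose
that we have chosen a sentence $\varepsilon$ and an intuitionistic formula for
each predicate letter. For an atom $\psi$, let $\psi'$ be the formula chosen for
it. Define
\[
\psi^\varepsilon=(\psi'\to\varepsilon)\to\varepsilon,\qquad
(\neg\varphi)^\varepsilon=\varphi^\varepsilon\to\varepsilon,
\]
and let the translation commute with $\wedge$ and $\forall$. The constant $\top$
in $H_0$ is translated as $\varepsilon\to\varepsilon$.

\begin{lemma}\label{L:neg}
Let $\varphi$ be a sentence.
\begin{itemize}
\item[\rm(a)] Suppose that the formulas chosen for $\sqsubseteq$ and $\parallel$
satisfy the axioms of $T$ in $\lgc{QInt}$. If $T\vdash\neg\varphi$ classically,
then $\varphi^\varepsilon\to\varepsilon\in\lgc{QInt}$.
\item[\rm(b)] Suppose that $\varepsilon$ is false at the root of a model and
true at all other worlds. Suppose that $\varphi$ is true in the classical
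structure formed by the domain of the root and the relations that the chosen
formulas define there. Then $\varphi^\varepsilon\to\varepsilon$ is false at the
root.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The G\"odel--Gentzen translation takes classical derivations to derivations
in minimal logic \cite[Chapter~2]{TvD}, where falsum may be replaced by any
sentence. So $\varphi^\varepsilon\to\varepsilon$ follows in $\lgc{QInt}$ from
the translations of the axioms of~$T$. Each axiom says that a conjunction of
atoms implies an atom, and so it implies its own translation.

(b) Every translated formula follows from $\varepsilon$ and is therefore true
above the root. Hence, at the root, implication to $\varepsilon$ acts as
classical negation, and $\forall$ in a translated formula ranges in effect over
the domain of the root. By induction, a translated formula is true at the root
iff the original is true in the classical structure. So $\varphi^\varepsilon$ is
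true at the root, while $\varepsilon$ is not.
\end{proof}

\subsection{Frames with large antichains}

Choose $P(x)\to P(y)$ for $x\sqsubseteq y$, and
$P(x)\wedge P(y)\to\forall x\,P(x)$ for $x\parallel y$. These formulas satisfy
the axioms of $T$ in $\lgc{QInt}$. Put
\[
\varepsilon=\forall x\forall y\,(((P(x)\to P(y))\to P(x))\to P(x)),\qquad
\Psi_M=\Theta_M^\varepsilon\to\varepsilon .
\]
Then $\Psi_M$ is an $\Lone$-sentence built with $\wedge$, $\to$ and $\forall$
only.

\begin{lemma}\label{L:fork}
If $M\in\Rej$, then $\Psi_M\in\lgc{QInt}$. If $M\in\Acc$, then there is $n$ such
that $\Psi_M$ is refuted, with constant domain, on every partial order in which
some world has an $n$-element antichain strictly above it.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{P:core} and
Lemma~\ref{L:neg}(a).

Let $M\in\Acc$, take a finite $G$ from Lemma~\ref{L:pure}, and put $n=|\Omega|$.
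Let $S$ be the frame consisting of a root and of the points of $\Omega$ as
pairwise incomparable leaves. Take the constant domain $G$. Make $P(a)$ false at
the root, and true at a leaf $u$ iff $u\in a$. No point belongs to all members
of $G$, so $\forall x\,P(x)$ is false everywhere. Therefore, at the root, the
chosen formulas define inclusion and disjointness.

The sentence $\varepsilon$ is classically valid, so it is true at the leaves.
Let $b\in G$ with $b\ne\Omega$. The formula $P(\Omega)\to P(b)$ is false at the
root, and $P(\Omega)$ is true at every leaf. So
$(P(\Omega)\to P(b))\to P(\Omega)$ is true at the root, while $P(\Omega)$ is
not. Thus $\varepsilon$ is false at the root, and $\Psi_M$ is false there by
Lemma~\ref{L:neg}(b).

Now let $S$ be a subframe of a partial order $W$. Keep the domain $G$. Make
$P(a)$ true at $v\in W$ iff it is true in $S$ at all $s\in S$ with
$s\geqslant v$. We claim that the same equivalence holds for every formula built
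with $\wedge$, $\to$ and $\forall$. By heredity, it implies that truth at the
worlds of $S$ is the same in both models, which proves the lemma.

The cases of $\wedge$ and $\forall$ are immediate, as the domain is constant. If
$\varphi\to\psi$ is true at $v$ in $W$, then by the induction hypothesis it is
true in $S$ at all $s\geqslant v$. Conversely, let it be true in $S$ at all
$s\geqslant v$, and let $\varphi$ be true at $v'\geqslant v$ in $W$. Then
$\varphi$, and hence $\psi$, is true in $S$ at all $s\geqslant v'$. So $\psi$ is
true at~$v'$.
\end{proof}

\subsection{Frames with long chains}

On a chain the truth sets of the formulas $P(a)$ are nested, and the preceding
construction fails. Instead we store information in the worlds at which
individuals first appear.

Recall that $\Phi_M$ has unary letters $Q_1,\dots,Q_m$, and put $K=m+4$. Define
\[
\pi_0(x)=P(x),\qquad
\pi_{j+1}(x)=\forall y\,(P(y)\vee(P(y)\to\pi_j(x))),\qquad
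V_j(x)=\exists y\,(P(y)\leftrightarrow\pi_j(x)).
\]
Write $\mathsf l_1,\mathsf r_1,\mathsf l_2,\mathsf r_2$ for $V_1,V_2,V_3,V_4$,
and write $\varphi\preccurlyeq\psi$ for $\psi\to\varphi$. Put
$\varepsilon=\exists x\,P(x)$ and choose
\[
\begin{array}{lll}
\bigwedge_{t=1,2}\big((\mathsf l_t(y)\preccurlyeq\mathsf l_t(x))\wedge
   (\mathsf r_t(x)\preccurlyeq\mathsf r_t(y))\big)
   &\text{for}&x\sqsubseteq y;\\[3pt]
\bigvee_{t=1,2}\big((\mathsf r_t(x)\preccurlyeq\mathsf l_t(y))\vee
   (\mathsf r_t(y)\preccurlyeq\mathsf l_t(x))\big)
   &\text{for}&x\parallel y;\\[3pt]
\varepsilon\to V_{4+i}(x)&\text{for}&Q_i(x).
\end{array}
\]
The axioms of $T$ hold for these formulas in $\lgc{QInt}$, by transitivity of
implication. Let $\Psi'_M=\Phi_M^\varepsilon\to\varepsilon$. This is a positive
$\Lone$-sentence.

\begin{lemma}\label{L:chain}
If $M\in\Rej$, then $\Psi'_M\in\lgc{QInt}$. If $M\in\Acc$, then $\Psi'_M$ is
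refuted, with expanding domains, on every partial order that contains a
sufficiently long finite chain.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{P:core} and
Lemma~\ref{L:neg}(a).

Let $M\in\Acc$, and let $F=\{a_1,\dots,a_n\}$ be a finite family from
Lemma~\ref{L:box}. Translate the boxes so that all their endpoints lie in
$\{1,\dots,N\}$, for some $N\geqslant2$. For $a\in F$, let
$v_1(a),\dots,v_4(a)$ be its endpoints $l_1,r_1,l_2,r_2$. Let $v_{4+i}(a)$ be
$1$ if $Q_i(a)$ holds, and $2$ otherwise. Put $\tau_k=N+k(K+1)$ for
$1\leqslant k\leqslant n$.

\emph{The model.} The worlds are $0<1<\dots<\tau_n$. The individuals are $d_1$
and the $d_\tau$ with $N<\tau\leqslant\tau_n$. The formula $P(d_\tau)$ is true
at $w$ iff $w\geqslant\tau$. The individuals enter the domains as follows:
\begin{itemize}
\item $d_{\tau_k}$ enters at the world $0$;
\item $d_{\tau_k-j}$ enters at the world $v_j(a_k)$, for
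$1\leqslant j\leqslant K$;
\item $d_1$ enters at the world $1$.
\end{itemize}
All individuals are thus present at the world $N$. The domain of the root is
$\{d_{\tau_1},\dots,d_{\tau_n}\}$, and $\varepsilon$ is true exactly at the
worlds other than the root. Fix $k$ and put $d=d_{\tau_k}$.

\emph{Claim 1. For $j\leqslant K$, the formula $\pi_j(d)$ is true at $w$ iff
$w\geqslant\tau_k-j$.}

This is clear for $j=0$. Assume it for some $j<K$, and put $\sigma=\tau_k-j$, so
that $\sigma\geqslant N+2$. The formula $\pi_{j+1}(d)$ is false at $w$ iff there
are a world $w'\geqslant w$ and an individual $d_\tau$ present at $w'$ with
$w'<\tau<\sigma$. This is impossible if $w\geqslant\sigma-1$. If $w<\sigma-1$,
take $w'=\sigma-2$ and $\tau=\sigma-1$.

\emph{Claim 2. For $1\leqslant j\leqslant K$, the formula $V_j(d)$ is true at
$w$ iff $w\geqslant v_j(a_k)$.}

Put $\sigma=\tau_k-j$. If $w\geqslant v_j(a_k)$, then $d_\sigma$ is present at
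$w$ and is a witness, by Claim~1. Let $w<v_j(a_k)$, so that $w<N<\sigma$. Every
$d_\tau$ present at $w$ has $\tau\ne\sigma$. If $\tau<\sigma$, then $P(d_\tau)$
is true and $\pi_j(d)$ is false at the world $\max(w,\tau)$. If $\tau>\sigma$,
then $\pi_j(d)$ is true and $P(d_\tau)$ is false at the world $\sigma$. So there
is no witness.

By Claim~2, the formula $V_i(d_{\tau_k})\preccurlyeq V_j(d_{\tau_{k'}})$ is true
at the root iff $v_i(a_k)\leqslant v_j(a_{k'})$. Also,
$\varepsilon\to V_{4+i}(d_{\tau_k})$ is true at the root iff $Q_i(a_k)$. So the
classical structure at the root is isomorphic to $F$. By Lemma~\ref{L:neg}(b),
$\Psi'_M$ is false at the root.

\emph{Other frames.} Let a partial order $W$ contain a chain
$s_0<\dots<s_{\tau_n}$. Send $v\in W$ to the least $i$ with $v\leqslant s_i$, or
to $\tau_n$ if there is no such~$i$. This map is monotone and sends $s_i$
to~$i$. If it sends $v$ to $i$ and $j>i$, then $v\leqslant s_j$. So it is a
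p-morphism onto our chain. Pulling back the domains and the interpretation of
$P$ along it preserves the truth of all formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\CC$ be unbounded. A finite partial order of height $p$ and width $p'$ has
at most $pp'$ elements. So the rooted subframes of $\CC$ contain arbitrarily
large finite antichains or arbitrarily long finite chains.

In the first case, Lemma~\ref{L:fork} and (F1) give both (a) and (b), with one
letter. In the second case, Lemma~\ref{L:chain} and (F1) give~(a).

To obtain (b) in the second case, relativize all quantifiers of $\Psi'_M$ to a
new unary letter $E$, and add the premise $\exists x\,E(x)$. This preserves
membership in $\lgc{QInt}$. Given a countermodel to $\Psi'_M$, take the union of
its domains as a constant domain, and interpret $E$ at each world as the old
domain of that world. The new sentence is then refuted on the same frame. Apply
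(F1) again.

Part (c) follows from Theorem~\ref{T1}(b) by the G\"odel translation.
\end{proof}

\begin{corollary}\label{C:nontab}
Let $\Lambda$ be a consistent non-tabular superintuitionistic propositional
logic. Then the positive fragment of $\lgc{Q}\Lambda$ is $\Sigma^0_1$-hard in
$\Lone$ if $\Lambda$ is recursively enumerable, and is undecidable in $\Lone$ in
any case. The same holds for $\lgc{Q}\Lambda\lgc{.cd}$ with two unary letters
and two variables. In particular, the positive $\Lone$-fragment of\/
$\lgc{QLC}$ is $\Sigma^0_1$-complete.
\end{corollary}

\begin{proof}
The logic $\Lambda$ is contained in a pretabular logic, and pretabular logics
have the finite model property \cite[Chapter~12]{CZ}. So the class of frames of
$\Lambda$ is unbounded. Apply Theorem~\ref{T2} and (F1).
\end{proof}

\subsection{A decidable logic of one unary predicate}

\begin{proposition}\label{P:cd}
Let $\CC$ be the class of all linear orders. The fragment of\/
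$\QIL_{\mathrm c}(\CC)$ with one unary letter and arbitrarily many variables is
decidable.
\end{proposition}

\begin{proof}
Take a model on a linear order $W$ with constant domain. For an individual $a$,
let $U_a$ be the set of worlds where $P(a)$ is true. Individuals with the same
$U_a$ satisfy the same formulas, so we identify them. Extend the order of $W$ to
the individuals by putting
\[
a<w\ \text{ if } w\in U_a,\qquad w<a\ \text{ if } w\notin U_a,\qquad
a<b\ \text{ if } U_a\supsetneq U_b .
\]
The result is a linear order divided into two nonempty parts, in which $P(a)$ is
true at $w$ iff $a<w$. Conversely, every linear order so divided defines a model
by this rule.

The clauses of Kripke semantics translate a formula effectively into a
first-order formula about such orders. The first-order theory of linear orders
with a unary predicate is decidable, by the L\"owenheim--Skolem theorem and the
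decidability of the monadic second-order theory of countable linear
orders~\cite{Rabin}.
\end{proof}

\section*{Conclusion}

For transitive modal frames and for intuitionistic frames, we have obtained the
following dichotomy. Either the whole monadic fragment of the logic is
decidable, or one unary letter and two variables already give undecidability.
With constant domains the same dichotomy holds in the modal case. In the
intuitionistic case it holds with two letters and fails with one.

The language cannot be reduced further in general. Without unary letters the
formulas are essentially propositional, and logics such as $\lgc{QS4}$,
$\lgc{QInt}$ and $\lgc{QLC}$ have decidable one-variable fragments; see
\cite{Diss,QLC}. Nor can the bound on depth be removed from
Theorem~\ref{T1}(b) for arbitrary frames. There are classes in which every world
sees at most two worlds, and whose logics are undecidable even for variable-free
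propositional formulas \cite[Chapter~2]{Diss}.

Two questions are not answered here. We have not classified the one-letter
fragments of $\QIL_{\mathrm c}(\CC)$ for unbounded classes $\CC$ of bounded
width. Also, our decidability results concern logics defined by frames. They
apply to a calculus $\lgc{Q}\Lambda$ with tabular $\Lambda$ only when that
calculus is complete for the frames of~$\Lambda$.

\begin{thebibliography}{99}

\bibitem{BCF} M.~Baaz, A.~Ciabattoni, C.~Ferm\"uller. Monadic fragments of
G\"odel logics: decidability and undecidability results. \emph{LPAR 2007},
LNAI 4790, 77--91.

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel, Y.~Gurevich. \emph{The Classical
Decision Problem}. Springer, 1997.

\bibitem{CZ} A.~Chagrov, M.~Zakharyaschev. \emph{Modal Logic}. Oxford University
Press, 1997.

\bibitem{GSS} D.~Gabbay, V.~Shehtman, D.~Skvortsov. \emph{Quantification in
Nonclassical Logic}, vol.~1. Elsevier, 2009.

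\bibitem{Harel} D.~Harel. Effective transformations on infinite trees, with
applications to high undecidability, dominoes, and fairness. \emph{J. ACM} 33
(1986), 224--248.

\bibitem{KKZ} R.~Kontchakov, A.~Kurucz, M.~Zakharyaschev. Undecidability of
first-order intuitionistic and modal logics with two variables. \emph{Bull.
Symbolic Logic} 11 (2005), 428--438.

\bibitem{Kripke} S.~Kripke. The undecidability of monadic modal quantification
theory. \emph{Z. Math. Logik Grundlagen Math.} 8 (1962), 113--116.

\bibitem{LW} C.~Lutz, F.~Wolter. Modal logics of topological relations.
\emph{Logical Methods in Computer Science} 2(2:5) (2006), 1--41.

\bibitem{Rabin} M.~Rabin. Decidability of second-order theories and automata on
infinite trees. \emph{Trans. Amer. Math. Soc.} 141 (1969), 1--35.

\bibitem{Rogers} H.~Rogers. \emph{Theory of Recursive Functions and Effective
Computability}. McGraw-Hill, 1967.

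\bibitem{Diss} M.~Rybakov. \emph{Modelling logical systems by means of their
fragments} (in Russian). Doctoral dissertation, Moscow, 2025; revised version on
arXiv, December 2025. Theorem numbers refer to its Introduction.

\bibitem{Noether} M.~Rybakov. Predicate counterparts of modal logics of
provability: high undecidability and Kripke incompleteness. \emph{Logic J. IGPL}
32 (2024).

\bibitem{RecInsep} M.~Rybakov. Recursive inseparability of classical theories of
a binary predicate and non-classical logics of a unary predicate.
arXiv:2505.00524.

\bibitem{QLC} M.~Rybakov. Superintuitionistic predicate logics of linear frames:
undecidability with two individual variables. arXiv:2505.00531.

\bibitem{Serova} M.~Rybakov, D.~Serova. Undecidable fragments of extensions of
the G\"odel--Dummett predicate logic (in Russian). Conference abstract, 2024.

\bibitem{RS19} M.~Rybakov, D.~Shkatov. Undecidability of first-order modal and
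intuitionistic logics with two variables and one monadic predicate letter.
\emph{Studia Logica} 107 (2019), 695--717.

\bibitem{RS21} M.~Rybakov, D.~Shkatov. Algorithmic properties of first-order
modal logics of linear Kripke frames in restricted languages. \emph{J. Logic
Comput.} 31 (2021).

\bibitem{Sipser} M.~Sipser. \emph{Introduction to the Theory of Computation},
3rd ed. Cengage, 2012.

\bibitem{TvD} A.~Troelstra, D.~van Dalen. \emph{Constructivism in Mathematics},
vol.~I. North-Holland, 1988.

\bibitem{Wessel} M.~Wessel. Qualitative spatial reasoning with the
$\mathcal{ALCI}_{\mathrm{RCC}}$ family: first results and unanswered questions.
Report FBI-HH-M-324/03, University of Hamburg, 2003.

\end{thebibliography}

\end{document}
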